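# The $C_2$-equivariant cohomology of $BU(2)$ from two split Gysin sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Costenoble and Hudson's computation of the $C_2$-equivariant ordinary cohomology of $BU(2)$, with Burnside ring coefficients and the full extended grading. The determinant shows that, in every degree, the Gysin sequence of either the tautological bundle or its sign twist splits. Generators, relations and freeness all follow from this splitting. The same argument computes the cohomology of $BU(1)$ and shows that the cohomology of $BU(2)$ is free over it.

## 1. Introduction

Let $G=C_2$, let $\mathbb C^\sigma$ be the complex sign representation, and put $\mathcal U=\mathbb C^\infty\oplus(\mathbb C^\sigma)^\infty$. The Grassmannian $B_n=\mathrm{Gr}_n(\mathcal U)$ is the equivariant classifying space $BU(n)$, and $B_0$ is a point. Write $\omega$ for the tautological bundle, and put $\lambda=\Lambda^2\omega$ on $B_2$. For a complex $G$-bundle $V$, let $c_V$ be its Euler class and let $\chi V=V\otimes\mathbb C^\sigma$.

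Let
$$R_n=H_G^{RO(\Pi B_n)}\big((B_n)_+\big)$$
be the ordinary cohomology of Costenoble and Waner [CW], with Burnside ring coefficients, and let $\mathbb H=R_0$. The elements $\xi,e,\kappa\in\mathbb H$ and $\zeta_0,\dots,\zeta_n\in R_n$ are recalled in §2. Put $u=1-\kappa$.

**Theorem A** (Costenoble–Hudson [CH1]). *The ring $R_2$ is the commutative $\mathbb H$-algebra generated by $\zeta_0,\zeta_1,\zeta_2,c_\lambda,c_{\chi\lambda},c_\omega,c_{\chi\omega}$ subject to*
$$
\begin{aligned}
\zeta_0\zeta_1\zeta_2&=\xi,\\
\zeta_1c_{\chi\lambda}&=u\,\zeta_0\zeta_2c_\lambda+e^2,\\
\zeta_2^2c_{\chi\omega}&=u\,\zeta_0^2c_\omega+e^2c_{\chi\lambda}.
\end{aligned}
$$
*It is free over $\mathbb H$. One basis consists of the monomials divisible by none of*
$$\zeta_0\zeta_1\zeta_2,\quad \zeta_1c_{\chi\lambda},\quad \zeta_0^2\zeta_2^2c_\lambda,\quad \zeta_2^2c_{\chi\omega},\quad \zeta_0^3\zeta_1c_\omega,\quad \zeta_0^4c_\lambda c_\omega. \tag{1}$$

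### Previous work

Lewis [L] computed the $RO(G)$-graded part of $R_1$. Costenoble [C] computed all of $R_1$ using isotropy separation and Bergman's diamond lemma. The only proof of Theorem A that I know is the one in [CH1]. It builds on [C] and has three parts.

1. The relations are checked by computing the equivariant cohomology of the fixed set and the restrictions of the seven generators, after proving that restriction is injective in even degrees.
2. The abstract algebra is proved free by the diamond lemma. This uses a six-element Gröbner basis, found with computer assistance, and the resolution of ten nontrivial overlaps.
3. The algebra is compared with the nonequivariant cohomology of $B_2$ and of $B_2^G$, so that the basis criterion [CHT, Proposition 4.4] applies.

The same method is used for $BT^2$ in [CH2], where the cohomology is shown to be free over $R_1$. More recently, Beaudry, Lewis, May, Pauli and Tatum [BLMPT] used Thom isomorphisms and stunted projective spaces to treat $BO(1)$ and $BU(1)$ with constant $\mathbb F_2$ coefficients.

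### What is new

We derive Theorem A from a single statement that covers both ranks. For $n\in\{1,2\}$, let $\pi\colon B_n\to B_{n-1}$ be the constant map if $n=1$ and the map classifying $\lambda$ if $n=2$.

**Theorem B.** *Let $n\in\{1,2\}$, and regard $R_n$ as an algebra over $A=R_{n-1}$ through $\pi^*$. In $R_n$ put*
$$x=\zeta_0,\qquad y=\zeta_n,\qquad c=c_\omega,\qquad \bar c=c_{\chi\omega}.$$
*Let $z,w\in A$ be the classes $\zeta_0$ and $c_{\chi\omega}$ of $B_{n-1}$; for $n=1$ these are $z=\xi$ and $w=1$. Then*
$$R_n\cong A[x,y,c,\bar c]\big/\big(xy-z,\ \ y^n\bar c-ux^nc-e^2w\big).$$
*Moreover, $R_n$ is free over $A$ on the monomials divisible by none of $xy$, $y^n\bar c$, $x^{n+1}c$.*

The case $n=1$ is Costenoble's theorem, which we reprove. To my knowledge, the proof below is new, as is the freeness of $R_2$ over $R_1$.

The model is the classical Gysin induction for $H^*(BU(n))$ in [MS, §14]. The additional idea is to alternate between the Gysin sequences of $\omega$ and $\chi\omega$, according to the degree. This replaces all three parts above. We never compute the cohomology of a fixed set, and we use no isotropy separation, diamond lemma or basis criterion.

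## 2. Background

We write $H^\alpha(X)$ for unreduced cohomology. A $G$-map $f$ takes classes of degree $\alpha$ to classes of degree $f^*\alpha$. The forgetful map to integer-graded nonequivariant cohomology is denoted $\rho$.

**The grading.** The fixed set of $B_n$ has components $B_n^0,\dots,B_n^n$, where the fibre of $\omega$ over $B_n^i$ contains $i$ copies of $\mathbb C^\sigma$. The grading group is
$$RO(\Pi B_n)=\mathbb Z\{1,\sigma,\Omega_0,\dots,\Omega_n\}\big/\big(\textstyle\sum_i\Omega_i=2\sigma-2\big)$$
(see [C, §6] and [CH1, Appendix A]). A degree is determined by its *fibres* in $RO(G)$, one over each fixed component. The fibre of $\Omega_i$ is $2\sigma-2$ over $B_n^i$ and $0$ over the other components. Using the name of a bundle for its degree, we have
$$\omega=2n+\sum_i i\,\Omega_i,\qquad \chi\omega=2n+\sum_i(n-i)\Omega_i,\qquad \omega+\chi\omega=2n+2n\sigma. \tag{2}$$

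The degrees of all our generators have virtual complex representations as fibres. We identify such fibres by complex linear isomorphisms. These are unique up to homotopy, so the identifications introduce no signs or other units, and classes in these degrees are central.

Apart from the formal properties of a multiplicative cohomology theory, we use two standard equivariant results.

**The cohomology of a point** (Stong; see [L] or [C, §4]). The ring $\mathbb H$ is commutative and has the following properties.

- $\mathbb H^{a+b\sigma}=0$ if $a<0$ and $a+b<0$.
- $\mathbb H^0=\mathbb Z\oplus\mathbb Zg$, with $g^2=2g$ and $\rho(g)=2$. By definition $\kappa=2-g$, so $u=g-1$ and $u^2=1$.
- The Euler class $e^2\in\mathbb H^{2\sigma}$ of $\mathbb C^\sigma$ has infinite additive order, and $ge^2=0$ and $\rho(e^2)=0$.
- The generator $\xi\in\mathbb H^{2\sigma-2}$ satisfies $\rho(\xi)=1$.

**The Thom isomorphism** [CW, Theorem 3.11.3]. Every $G$-vector bundle $V$ over $X$ has a Thom class, normalized to be the suspension of $1$ on each fibre. Multiplication by it is an isomorphism $H^{\alpha-V}(X)\cong H^\alpha(D(V),S(V))$ for all $\alpha$. The long exact sequence of the pair therefore becomes the Gysin sequence
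$$\cdots\to H^{\alpha-1}(S(V))\to H^{\alpha-V}(X)\xrightarrow{\ c_V\ }H^\alpha(X)\to H^\alpha(S(V))\to\cdots.$$
As usual, Euler classes are natural and multiplicative, $c_{\mathbb C}=0$, and $\rho(c_V)$ is the top Chern class when $V$ is complex.

We also need an elementary connectivity observation. Write $\alpha<0$ if every fibre $a+b\sigma$ of $\alpha$ has $a<0$ and $a+b<0$. Define $\alpha\le 0$ in the same way with weak inequalities.

**Lemma 1.** *(a) If $\alpha<0$, then $H^\alpha(B_n)=0$.*

*(b) If $\alpha\le0$, then a class in $H^\alpha(B_n)$ is determined by its restrictions to the individual fixed points.*

*Proof.* In case (a), let $Y=\emptyset$. In case (b), let $Y$ consist of one point from each fixed component. Up to equivalence, $B_n$ is built from $Y$ by attaching cells $G/K\times D^k$. In case (b) we may take every $k\ge1$, because $Y$ meets every component of $B_n$ and of $B_n^G$.

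In both cases $\alpha-k<0$ for every cell. Hence $H^{\alpha-k}(G/K)=0$: for $K=G$ this is the vanishing statement above, and for trivial $K$ it is the nonequivariant cohomology of a point in a negative degree. The same holds with $\alpha-1$ in place of $\alpha$. Induction over skeleta and the Milnor exact sequence give $H^\alpha(B_n,Y)=0$. ∎

**The classes $\zeta_i$.** The class $\zeta_i\in H^{\Omega_i}(B_n)$ of [C, §16] restricts to $\xi$ at points of $B_n^i$ and to $1$ at all other fixed points. By Lemma 1(b), this characterizes it. In particular $\rho(\zeta_i)=1$.

Its existence can also be seen from the proof of Lemma 1. The prescribed values on $Y$ extend over the 1-cells because $\rho(\xi)=\rho(1)$, and the obstruction groups $H^{\Omega_i+1-k}(G/K)$ vanish for $k\ge2$.

## 3. The splitting

Fix $n\in\{1,2\}$, write $R=R_n$, and use the notation of Theorem B. Let $L$ be the tautological bundle of $B_{n-1}$, so that $L=0$ if $n=1$. Let
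$$s,\ \bar s\colon B_{n-1}\to B_n$$
classify $\mathbb C\oplus L$ and $\chi(\mathbb C\oplus L)$, respectively. These maps have two key properties.

*They are the projections of the sphere bundles $S(\omega)$ and $S(\chi\omega)$, up to equivalence.* The map $S(\omega)\to S(\mathcal U)$, $(W,v)\mapsto v$, is a $G$-fibre bundle over a $G$-contractible space. So $S(\omega)$ is equivalent to the fibre over a fixed vector $v$. This fibre is $\mathrm{Gr}_{n-1}(v^\perp)\cong B_{n-1}$, and $\omega$ restricts to $\mathbb C\oplus L$ on it. The statement for $\bar s$ follows by applying the homotopy involution of $B_n$ that classifies $\chi\omega$.

*Both are sections of $\pi$, up to homotopy.* This is trivial for $n=1$. For $n=2$ it holds because
$$\Lambda^2(\mathbb C\oplus L)\cong L\cong\Lambda^2(\mathbb C^\sigma\oplus\chi L).$$
Thus $\pi^*$ embeds $A$ in $R$, and both $s^*$ and $\bar s^*$ are the identity on $A$.

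On fixed components, $s$ misses $B_n^n$, $\bar s$ misses $B_n^0$, and $\pi$ sends $B_n^i$ to $B_{n-1}^{\,i\bmod n}$. Lemma 1(b) therefore gives
$$s^*y=1,\qquad \bar s^*x=1,\qquad xy=z, \tag{3}$$
and also $\pi^*\zeta_1=\zeta_1$ when $n=2$. Multiplicativity of Euler classes gives
$$s^*c=\bar s^*\bar c=0,\qquad s^*\bar c=\bar s^*c=e^2w. \tag{4}$$

Define the *weight* of a degree $a+b\sigma+\sum m_i\Omega_i$ to be $m_n-m_0$. Let $R(d)$ be the sum of the groups $H^\alpha(B_n)$ with $\alpha$ of weight $d$. By (2), the classes $x,y,c,\bar c$ have weights $-1,1,n,-n$.

We have $\pi^*\Omega_0=\Omega_0+\Omega_n$, and $\pi^*\Omega_1=\Omega_1$ when $n=2$. So $\pi^*$ identifies $RO(\Pi B_{n-1})$ with the degrees of weight $0$.

**Lemma 2.** *The following maps are isomorphisms:*
$$
\begin{aligned}
A\oplus R(d-n)&\to R(d),& (a,r)&\mapsto ay^{d}+c\,r &&\text{for } d\ge0,\\
A\oplus R(d+n)&\to R(d),& (a,r)&\mapsto ax^{-d}+\bar c\,r &&\text{for } d\le0.
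\end{aligned}
$$

*Proof.* Each degree of weight $d$ is uniquely of the form $\pi^*\beta+d\Omega_n$, and $s^*$ sends it to $\beta$. Summing the Gysin sequences of $\omega$ over these degrees gives an exact sequence
$$R(d)\xrightarrow{\ s^*\ }A\longrightarrow R(d-n)\xrightarrow{\ c\ }R(d)\xrightarrow{\ s^*\ }A.$$
If $d\ge0$, then $a\mapsto ay^d$ is a section of $s^*$, by (3). So multiplication by $c$ is injective and the sequence splits as claimed. For $d\le0$, use $\chi\omega$, $\bar s$ and $x^{-d}$ in the same way. ∎

## 4. Proof of Theorem B

**Step 1: the classes $x,y,c,\bar c$ generate $R$ over $A$.** Let $R'$ be the $A$-subalgebra they generate, and let $f\in H^\alpha(B_n)$. Decompose $f$ by Lemma 2, using the first isomorphism if its weight is nonnegative and the second if its weight is negative. Do the same to the remainder $r$, and continue. After $p$ steps of the first kind and $q$ of the second,
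$$f\in R'+c^p\bar c^{\,q}\,H^{\alpha-p\omega-q\chi\omega}(B_n).$$
Steps of the first kind lower the weight of the remainder, and steps of the second kind raise it. So both kinds occur infinitely often. By (2), $\alpha-p\omega-q\chi\omega<0$ once $p$ and $q$ are both large. Lemma 1(a) then gives $f\in R'$.

**Step 2: the relations hold.** We have $xy=z$ by (3). The class $y^n\bar c$ has weight $0$, and $s^*(y^n\bar c)=e^2w$. Applying Lemma 2 with $d=0$ and then with $d=-n$ gives
$$y^n\bar c=e^2w+c\,(ax^n+\bar c\,r).$$
By (2), the term in parentheses has degree $n\Omega_0$. So $a\in A$ has degree $0$, and $r$ has degree $n\Omega_0-\chi\omega$. This degree is $-2$ if $n=1$, and has fibres $-4,\ -2-2\sigma,\ -4$ if $n=2$. Hence $r=0$ by Lemma 1(a), and
$$y^n\bar c=ax^nc+e^2w. \tag{5}$$

It remains to show that $a=u$. Applying $\rho$ to (5) gives $\rho(a)=1$, because the universal top Chern class has infinite order. Applying $\bar s^*$ and using (3) and (4) gives
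$$(a+1)e^2w=0.$$
We can cancel $w$. For $n=1$ it equals $1$. For $n=2$, Lemma 2 for $B_1$ with $d=-1$ shows that multiplication by $w$ is injective on $H^{2\sigma}(B_1)$. Thus $ae^2=-e^2$.

Write the restriction of $a$ to any fixed point as $k+lg$. Then $ae^2=-e^2$ gives $k=-1$, and $\rho(a)=1$ gives $k+2l=1$. So $a$ restricts to $g-1=u$ at every fixed point, and $a=u$ by Lemma 1(b).

Let $P$ be the algebra presented in Theorem B. Steps 1 and 2 give a surjection $P\to R$. Call a monomial in $x,y,c,\bar c$ *reduced* if it is divisible by none of $xy$, $y^n\bar c$, $x^{n+1}c$. Define the *height* of a monomial to be its total exponent in $c$ and $\bar c$.

**Step 3: the reduced monomials span $P$ over $A$.** In $P$ we have
$$xy=z,\qquad y^n\bar c=ux^nc+e^2w,\qquad x^{n+1}c=uz\,y^{n-1}\bar c-ue^2w\,x,$$
where the third equation comes from multiplying the second by $ux$. Replacing a left side by its right side lowers $2\deg_x+3\deg_y$ and does not raise the height. So every monomial is an $A$-linear combination of reduced monomials of no greater height.

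**Step 4: the reduced monomials are linearly independent over $A$ in $R$.** We first make two observations about reduced monomials of weight $d$.

- *If $d\ge0$, the only one not divisible by $c$ is $y^d$.* A reduced monomial $x^iy^j\bar c^{\,k}$ has weight $j-i-nk$. If $i>0$ then $j=0$, and if $k>0$ then $j<n$. In either case the weight is negative.
- *If $d<0$, the only one not divisible by $\bar c$ is $x^{-d}$.* A reduced monomial $x^iy^jc^k$ has weight $j-i+nk$. If this is negative, then $i>nk$, which forces $j=0$ and $k=0$.

Suppose there is a nontrivial linear relation among reduced monomials. Choose one whose largest height is as small as possible. Since $A$ lies in weight $0$, we may assume that all its monomials have the same weight $d$.

If $d\ge0$, the relation has the form $ay^d+cr=0$, where $r$ is a linear combination of reduced monomials of smaller height. Lemma 2 gives $a=0$ and $r=0$. By minimality all coefficients of $r$ vanish, a contradiction. If $d<0$, argue in the same way with $x^{-d}$ and $\bar c$.

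By Steps 3 and 4, the surjection $P\to R$ is injective and the reduced monomials form a basis. ∎

## 5. Proof of Theorem A

**The presentation and freeness.** The map $\pi^*\colon R_1\to R_2$ sends $\zeta_0,\zeta_1,c_\omega,c_{\chi\omega}$ to $z=\zeta_0\zeta_2,\ \zeta_1,\ c_\lambda,\ c_{\chi\lambda}$. With these names, the two cases of Theorem B read
$$
\begin{aligned}
R_1&=\mathbb H[z,\zeta_1,c_\lambda,c_{\chi\lambda}]\big/\big(z\zeta_1-\xi,\ \ \zeta_1c_{\chi\lambda}-uzc_\lambda-e^2\big),\\
R_2&=R_1[\zeta_0,\zeta_2,c_\omega,c_{\chi\omega}]\big/\big(\zeta_0\zeta_2-z,\ \ \zeta_2^2c_{\chi\omega}-u\zeta_0^2c_\omega-e^2c_{\chi\lambda}\big).
\end{aligned}
$$
Eliminating $z$ gives the presentation in Theorem A. Since $R_2$ is free over $R_1$ and $R_1$ is free over $\mathbb H$, the ring $R_2$ is free over $\mathbb H$.

This proves Theorem A as stated in the introduction of [CH1]. The restatement in [CH1, §6] also specifies the basis (1), which we now obtain by a triangular change of basis.

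**The particular basis.** Take $n=2$, so that $x=\zeta_0$, $y=\zeta_2$ and $z=xy$. Multiplying the two bases from Theorem B gives an $\mathbb H$-basis $T$ of $R_2$. It consists of the monomials $vz^kt$ such that

- $v$ is a monomial in $\zeta_1,c_\lambda,c_{\chi\lambda}$;
- $t$ is a reduced monomial in $x,y,c,\bar c$;
- $vz^k$ is divisible by none of $z\zeta_1$, $\zeta_1c_{\chi\lambda}$, $z^2c_\lambda$.

Exchanging factors $x^2c\leftrightarrow y^2\bar c$ partitions the monomials in $x,y,c,\bar c$ into finite strings
$$x^{i-2r}y^{j+2r}c^{p-r}\bar c^{\,q+r},\qquad 0\le r\le\min(i/2,\,p).$$
The first term $m=x^iy^jc^p\bar c^{\,q}$ of a string is its only term not divisible by $y^2\bar c$. Along a string, $\deg_x+\deg_y$ is constant and $\delta=\deg_y-\deg_x$ increases in steps of $4$.

A term fails to have the form $z^kt$ with $t$ reduced exactly when either $\delta\ge2$ and $\bar c$ divides it, or $\delta\le-3$ and $c$ divides it. This says precisely that a neighbouring term has a smaller value of $|\delta+\frac12|$. So each string has exactly one term $z^kt$ with $t$ reduced, namely the unique term minimizing $|\delta+\frac12|$.

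That term also minimizes $|\delta|$, so $z^k$ is the highest power of $z$ dividing any term of the string. All terms with $r\ge1$ are divisible by $y^2$, and among them the term with $r=1$ has the largest exponent of $x$. Therefore
$$k\ge1\iff xy\mid m\ \text{ or }\ x^3c\mid m,\qquad\quad k\ge2\iff x^2y^2\mid m\ \text{ or }\ x^4c\mid m.$$
Comparing with the conditions defining $T$, we see that $vz^kt\mapsto vm$ is a bijection from $T$ onto the set of monomials divisible by none of (1).

Finally, the relation $y^2\bar c=ux^2c+e^2w$ shows that $vm$ equals a power of $u$ times $vz^kt$, plus terms of smaller height. By Step 3, those terms are $\mathbb H$-linear combinations of elements of $T$ of smaller height. The change from $T$ to the monomials $vm$ is thus triangular with respect to height, with units on the diagonal. Hence these monomials also form a basis. ∎
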